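\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Matrix products for the sign function:\\[3pt]
Optimal algorithms and lower bounds}

\vspace{.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Given a symmetric matrix with eigenvalues in $[-1,-\delta]\cup[\delta,1]$, how many matrix products are needed to approximate its sign function, if linear combinations are free? Counting degrees shows that $\log_2(1/\delta)-O(1)$ are necessary, while the known iterations use a larger multiple of $\log_2(1/\delta)$. We show that the degree count gives the right answer: accuracy $\eps$ can be reached with
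$\log_2(1/\delta)+O((\log\log(1/\delta))^2)+2\log_2\log_2(1/\eps)$
products. In contrast, no composition of polynomials of bounded degree has leading constant one. The construction also gives the optimal leading constant for the polar factor, the inverse, fractional powers and the logarithm. It computes any fixed number of spectral projectors for the price of one, up to lower-order terms.
\end{abstract}

\section{Introduction}

The sign of a nonsingular symmetric matrix $A$ is obtained by replacing each eigenvalue with its sign. From it one reads off spectral projectors and eigenvalue counts, and its analogue for singular values is the polar factor~\cite{Higham}. In several applications it is computed by matrix products alone. Examples are density matrices in electronic structure~\cite{Niklasson,Rubensson} and orthogonalized updates in the training of neural networks~\cite{Polar}. The scalar version is the comparison of two encrypted numbers~\cite{CKK,LLNK}. In all of these settings a product costs far more than a linear combination.

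Suppose that the eigenvalues lie in $[-1,-\delta]\cup[\delta,1]$. Logarithms written $\log$ are to base two. A polynomial approximation to the sign must have degree $\Omega(1/\delta)$, and a product at most doubles the degree. Hence about $\log(1/\delta)$ products are necessary. The standard way to approach this bound is to compose polynomials of small degree. The optimally scaled Newton--Schulz iteration~\cite{ChenChow} composes odd cubics. Each costs two products and widens a small gap by a factor of about $3\sqrt3/2$, for a total of about $1.452\log(1/\delta)$ products. Other choices of stages lower this constant. A recent collection of open problems~\cite{Simons} asks what accuracy is possible when the products may be arranged arbitrarily, and how much is lost by composing cubics.

In this paper we determine the leading constant. Our first result is that
\[
\log(1/\delta)+O\big((\log\log(1/\delta))^2\big)
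\]
products suffice for any fixed accuracy, and indeed for any accuracy polynomial in $\delta$. Our second result is that every composition of polynomials of degree at most $K$ needs $(1+c_K)\log(1/\delta)-O_K(1)$ products, where $c_K>0$. We then extend the upper bound to other matrix functions and to several thresholds at once. These results settle the question for small gaps. When the gap is fixed and the error tends to zero, our bounds differ by a factor of two.

Our starting point is an idea of Zhang, Wainwright and Jordan~\cite{ZWJ}. To count the eigenvalues above a threshold, they build a polynomial that separates the two sides only roughly, and compose it with a second polynomial that amplifies the separation. Their measure of cost is the degree. When products are counted, amplification becomes much cheaper: a margin of $1/b$ can be amplified by $O(\log b)$ squarings. We can therefore accept a first polynomial whose margin tends to zero. We show that there is such a polynomial with resolution $2^{-b}$ that costs only $b$ products.

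The study of nonscalar multiplications for matrix polynomials goes back to Paterson and Stockmeyer~\cite{PS}; see~\cite{Sastre,JL} for more economical evaluation schemes. Eremenko and Yuditskii~\cite{EY} found the best error for a given degree. Cheon, Kim and Kim~\cite{CKK} showed that the number of products is of order $\log(1/\delta)+\log\log(1/\eps)$, using an amplifier from the same family as that of~\cite{ZWJ}. The papers~\cite{ChenChow,Rubensson,LLNK,Polar} optimize compositions of stages of small degree, a class to which our lower bound applies. For inversion, the scaled Newton iteration of Pan and Schreiber~\cite{PanSchreiber} uses about $2\log\kappa$ products on a general matrix of condition number $\kappa$. We know of no earlier construction that attains the degree bound to leading order for these problems.

Two further ingredients have antecedents. Replacing the gap by its square root in each stage is the behavior of rational iterations based on Zolotarev functions~\cite{NF}, which require matrix inversions. Sums of the iterates of a folding map appear in Yarotsky's network approximations~\cite{Yarotsky}, and the location of an angle from its dyadic multiples is familiar from phase estimation~\cite{Kitaev}.

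\section{Background and problem formulation}

We first describe the model of computation, and then list the classical facts used in the proofs.

\subsection{Multiplication complexity}

A \emph{program} starts from the polynomials $1$ and $x$. In each step it multiplies two real linear combinations of the polynomials obtained so far. Its outputs are linear combinations of all these polynomials, and its \emph{cost} is the number of steps. The coefficients may depend on the parameters of the problem, but not on the input matrix. A program of cost $m$ for $p$ evaluates $p(A)$ with $m$ matrix products. Costs add under composition, and a program of cost $m$ has outputs of degree at most $2^m$.

\begin{definition}
A polynomial $p$ is a $(\delta,\eps)$-approximation to the sign if $|p(x)-\sgn(x)|\le\eps$ whenever $\delta\le|x|\le1$. We write $M(\delta,\eps)$ for the least cost of such a polynomial.
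\end{definition}

By the spectral theorem, this condition says that $\|p(A)-\sgn(A)\|_2\le\eps$ for all symmetric $A$ with eigenvalues in $[-1,-\delta]\cup[\delta,1]$. Allowing transposes does not affect our lower bounds on the cost, since they already hold for multiples of the identity. Throughout, $\delta,\eps\in(0,1/4]$.

\subsection{Basics of polynomial approximation}

Let $q$ be a real polynomial of degree at most $n$ with $|q|\le1$ on an interval $I$ of length $\ell$. The following facts can be found in~\cite{BE}.
\begin{itemize}
\item[(P1)] \emph{Chebyshev.} At a real point at distance $g$ from $I$, we have $|q|\le\exp(2n\sqrt{g/\ell})$.
\item[(P2)] \emph{Markov.} On $I$ we have $|q'|\le2n^2/\ell$.
\item[(P3)] \emph{Bernstein--Szeg\H{o}.} If $I=[-1,1]$, then $(1-x^2)q'(x)^2\le n^2(1-q(x)^2)$ on $I$. Equality at a point where $|q|<1$ forces $q=\pm T_n$, where $T_n$ is the Chebyshev polynomial.
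\end{itemize}
We use two more standard results. Every polynomial of degree $n$ has cost $O(\sqrt n)$~\cite{PS}. By Jackson's theorem, a $1$-Lipschitz function on an interval of length $\ell$ is within $O(\ell/n)$ of a polynomial of degree $n$.

\section{Main results and their consequences}

We state the results and describe the algorithm here. The proofs follow in Section~\ref{sec:proofs}.

\subsection{Bounds for the sign function}

\begin{theorem}\label{thm:sign}
For all $\delta,\eps\in(0,1/4]$:
\begin{enumerate}
\item[(a)] $M(\delta,\eps)\le\log(1/\delta)+2\log\log(1/\eps)+O\big((\log\log(1/\delta))^2\big)$. The bound is attained by an odd polynomial that maps $[-1,1]$ into itself.
\item[(b)] $M(\delta,\eps)\ge\log(1/\delta)+\log\log(1/\eps)-O(1)$.
\end{enumerate}
\end{theorem}

Part (b) is the known degree bound, and part (a) is new. Together they give
\[
M(\delta,\eps)=(1+o(1))\log(1/\delta)\qquad\text{as $\delta\to0$, whenever }\log(1/\eps)\le\delta^{-o(1)}.
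\]
The best error thus drops sharply with the number of products. With $\log(1/\delta)-C$ products it exceeds $1/4$, for a universal constant $C$. With $(1+t)\log(1/\delta)$ products, for fixed $t>0$, it is at most $\exp(-\delta^{-t/2+o(1)})$.

The algorithm rests on a polynomial with one narrow peak at the origin. For $y\in[0,1]$, consider the iterates
\begin{equation}\label{eq:chain}
y_0=y,\qquad y_{j+1}=4y_j(1-y_j),
\end{equation}
each of which costs one product. If $y=\sin^2\theta$, then $y_j=\sin^2(2^j\theta)$. The iterate $y_b$ resolves angles of size $2^{-b}$, but it has exponentially many zeros. The \emph{average} of $y_0,\dots,y_b$ has the same resolution, vanishes only at the origin, and costs nothing more. Its weakness is that it may be as small as order $1/b$ far from the origin. We repair this with an amplifier. Let $N_b$ be the least power of two that is at least $6b^2$, and define
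\begin{equation}\label{eq:peak}
F_b(y)=\frac1{b+1}\sum_{j=0}^b y_j,\qquad B_b(y)=\big(1-F_b(y)\big)^{N_b}.
\end{equation}

\begin{lemma}\label{lem:peak}
For each integer $b\ge1$, the polynomial $B_b$ has cost at most $b+2\log b+4$ and maps $[0,1]$ into $[0,1]$. Moreover,
\[
B_b(y)\ge1-12b^2\,4^b y\quad\text{for }y\in[0,1],\qquad
B_b(y)\le4^{-b}\quad\text{for }y\in[4^{-b},1].
\]
\end{lemma}
\noindent See Appendix~\ref{app:peak} for the proof.

We use the peak to enlarge small eigenvalues by a factor of about $2^b$ while leaving large ones almost alone. Set
\begin{equation}\label{eq:stage}
Q_b(y)=\tfrac12\big(1+2^bB_b(y)\big),\qquad S_b(x)=x\,Q_b(x^2).
\end{equation}
For about $b$ products, $S_b$ turns a gap of $2^{-2b}$ into a gap of about $2^{-b}$. Repeating this step gives a geometric series of costs whose sum is about $\log(1/\delta)$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1: Approximation of the sign function}

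\smallskip
\textbf{Input:} a symmetric matrix $A$ and parameters $\delta,\eps$.
\begin{enumerate}
\item Set $X=A$, $s_0=\lceil\log(1/\delta)\rceil$ and $i=0$.
\item While $s_i>128$, set
\begin{equation}\label{eq:schedule}
b_i=\lceil s_i/2\rceil,\qquad s_{i+1}=b_i+\lceil2\log b_i\rceil+4,
\end{equation}
replace $X$ by $S_{b_i}(X)$, and increase $i$ by one.
\item Replace $X$ by $X(3I-X^2)/2$, a total of $256+\lceil\log\ln(1/\eps)\rceil$ times, and output $X$.
\end{enumerate}}}
\end{center}

Theorem~\ref{thm:sign} has three immediate consequences.

\paragraph{Polar factors.} Every stage has the form $x\mapsto xQ(x^2)$. Applied as $X\mapsto XQ(X^TX)$, it acts on the singular values of a rectangular matrix. The polar factor of a matrix with singular values in $[\delta,1]$ therefore costs the same number of products.

\paragraph{Encrypted comparison.} The multiplicative depth of a program is at most its cost, and the proof of part (b) applies to depth as well. So the size and the depth of a comparison circuit can be asymptotically optimal at the same time.

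\paragraph{Eigenvalue counts.} Let $A$ be $d\times d$ with eigenvalues in $[0,1]$, and let $\rank(A,c)$ count those above $c$, as in~\cite{ZWJ}. Given $1\ge c_1>c_2\ge0$, apply Algorithm~1 to $A-\frac{c_1+c_2}{2}I$ with $\delta=(c_1-c_2)/4$ and $\eps=1/(4d)$. The integer nearest to the trace of $(I+X)/2$ lies between $\rank(A,c_1)$ and $\rank(A,c_2)$.

\subsection{Bounds for iterations of bounded degree}

The stages of Algorithm~1 have degrees that grow with $1/\delta$. The next result shows that this cannot be avoided.

\begin{theorem}\label{thm:stages}
Let $P=p_T\circ\cdots\circ p_1$ be a $(\delta,1/4)$-approximation to the sign.
\begin{enumerate}
\item[(a)] If every $p_t$ has the form $a_tx+a_t'x^3$, then $T\ge(\log(1/\delta)-1)/\log(3\sqrt3/2)$.
\item[(b)] If every $p_t$ has degree at most $K$, then $\deg P\ge\delta^{-1-c_K}/C_K$, where $c_K,C_K>0$ depend only on $K$. Hence $P$ has cost at least $(1+c_K)\log(1/\delta)-O_K(1)$, however it is evaluated.
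\end{enumerate}
\end{theorem}

Part (a) restates the rate of the optimal cubic iteration~\cite{ChenChow,Polar} as a lower bound. With Theorem~\ref{thm:sign}, it shows that at fixed accuracy the best cubic iteration uses $2/\log(3\sqrt3/2)+o(1)\approx1.452$ times the optimal number of products. In part (b) the stages need not be odd or monotone, and they may all be different.

\subsection{Inverses, powers and logarithms}

We now turn to positive definite matrices with eigenvalues in $[1/\kappa,1]$.

\begin{theorem}\label{thm:powers}
Let $\kappa\ge4$, $\eps\le1/4$ and $L=\log\log\kappa$, and fix a real number $\alpha$, on which constants may depend. On the interval $[1/\kappa,1]$:
\begin{enumerate}
\item[(a)] The functions $y^{-1/2}$ and $y^{-1}$ can be approximated to relative error $\eps$ at cost
$\frac12\log\kappa+O(L^2+\log\log(1/\eps))$.
\item[(b)] The function $\ln y$ can be approximated to absolute error $\eps$, and $y^\alpha$ to relative error $\eps$, at cost
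$\frac12\log\kappa+O\big(L^2+L\sqrt{\log(1/\eps)}\big)$.
\item[(c)] Any function $f$ for which $u\mapsto f(e^u)$ is $1$-Lipschitz can be approximated to absolute error $\eps$ at cost
$\frac12\log\kappa+O\big(L^2+\sqrt{(\log\kappa)/\eps}\big)$.
\item[(d)] For $\ln y$, and for $y^\alpha$ with $\alpha<1$ and $\alpha\ne0$, any approximation as in part (b) has cost at least $\frac12\log\kappa-O(L)$.
\end{enumerate}
\end{theorem}

For a general matrix with singular values in $[1/\kappa,1]$, we can apply part (a) to $A^TA$ and use $A^{-1}=(A^TA)^{-1}A^T$. At any accuracy polynomial in $1/\kappa$, this takes $(1+o(1))\log\kappa$ products, half the count of the scaled Newton iteration. The remark in Section~\ref{sec:lower} shows that this is optimal.

\subsection{Several thresholds}

Splitting a spectrum into slices requires the sign of $A-cI$ for several values of $c$. These computations can share almost all of their products.

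\begin{theorem}\label{thm:many}
Let $c_1,\dots,c_r\in[-1,1]$ and $s=\lceil\log(1/\delta)\rceil$. There is a single program of cost
\[
s+O\Big(r\sqrt{s\log(rs)}+r\log\log(1/\eps)\Big)
\]
with outputs $p_1,\dots,p_r$ such that $|p_i(x)-\sgn(x-c_i)|\le\eps$ whenever $x\in[-1,1]$ and $|x-c_i|\ge\delta$.
\end{theorem}

For fixed $\eps$, the total is still $(1+o(1))\log(1/\delta)$ as long as $r=o(\sqrt{s/\log s})$.

\section{Proofs}\label{sec:proofs}

The proofs of the three lemmas are given in the appendices.

\subsection{Proof of Theorem~\ref{thm:sign}}

\subsubsection{Proof of lower bound}\label{sec:lower}

Let $p$ be a $(\delta,\eps)$-approximation of degree at most $n$. Its odd part is one as well, so we may assume that $p$ is odd. Then $1-p(x)^2=R(x^2)$ for a polynomial $R$ of degree at most $n$. We have $R(0)=1$, and $|R|\le3\eps$ on $[\delta^2,1]$. Fact (P1) gives $1\le3\eps\,e^{3n\delta}$. Since $\eps\le1/4$,
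\[
n\ge\frac{\ln(1/(3\eps))}{3\delta}\ge\frac{\ln(1/\eps)}{15\,\delta}.
\]
The cost is at least the logarithm of the degree, which proves part (b).

We remark that the same argument covers inversion. Suppose that $|1-xp(x)|\le1/4$ for $1/\kappa\le|x|\le1$. Pass to the odd part of $p$ and write $1-xp(x)=R(x^2)$. Then (P1) gives $\deg p=\Omega(\kappa)$.

\subsubsection{Proof of upper bound}

We first show that
\begin{equation}\label{eq:stagebound}
S_b([0,1])\subseteq[0,1],\qquad S_b(x)\ge\frac{2^{-b}}{10b}\quad\text{for }x\in[2^{-2b},1].
\end{equation}
Let $x\in[0,1]$. If $x\le2^{-b}$, then $2^bxB_b(x^2)\le1$ because $B_b\le1$. If $x\ge2^{-b}$, the same bound holds because $B_b(x^2)\le4^{-b}$. Hence $0\le S_b(x)\le(x+1)/2\le1$.

Now let $x\ge2^{-2b}$. If $x\ge2^{-b}/(5b)$, then $S_b(x)\ge x/2\ge2^{-b}/(10b)$. Otherwise Lemma~\ref{lem:peak} gives $B_b(x^2)\ge1-12/25\ge1/2$, and so $S_b(x)\ge2^bx/4\ge2^{-b}/4$. This proves~\eqref{eq:stagebound}.

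Since $2b_i\ge s_i$ and $2^{-b_i}/(10b_i)\ge2^{-s_{i+1}}$, the stage $S_{b_i}$ maps $[2^{-s_i},1]$ into $[2^{-s_{i+1}},1]$. After Step~2, the image of $[\delta,1]$ therefore lies in $[2^{-128},1]$.

The map in Step~3 sends $[0,1]$ into itself. It replaces $e=1-x^2$ by $e^2(3+e)/4\le e^2$. Initially $e\le1-2^{-256}$, so after $t$ repetitions $e\le\exp(-2^{t-256})$. For the chosen $t$ we obtain $0\le1-x\le e\le\eps$. All stages are odd, so the output is a $(\delta,\eps)$-approximation that maps $[-1,1]$ into itself.

It remains to count products. Write $s=s_0$, and let $k$ be the number of stages in Step~2. When $s_i>128$, the schedule~\eqref{eq:schedule} gives
\[
s_{i+1}\le\frac{s_i+1}2+2\log s_i+5\le\frac34s_i,
\]
so that $k=O(\log s)$. Since $2b_i\le s_i+1$, it also gives $b_i\le s_i-s_{i+1}+2\log s+6$. Summing over $i$ yields
\begin{equation}\label{eq:sum}
\sum_{i<k}b_i\le s+O(\log^2s).
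\end{equation}
By Lemma~\ref{lem:peak}, the stage $S_b$ has cost at most $b+2\log b+6$. Step~2 therefore costs $s+O(\log^2s)$. Step~3 costs $2\log\log(1/\eps)+O(1)$, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:stages}}

\paragraph{Proof of part (a):}
After any number of stages, the image of $[\delta,1]$ is an interval. It does not contain $0$, since the later stages fix $0$. Let $\rho$ be the ratio of the smallest to the largest absolute value in this interval. Initially $\rho=\delta$, and at the end $\rho\ge3/5$. It suffices to show that a stage multiplies $\rho$ by at most $3\sqrt3/2$.

After scaling, the interval is $[\rho,1]$ and the stage $p(x)=ax+a'x^3$ is positive on it. The new ratio is at most $p(\rho)/p(z)$ for every $z\in[\rho,1]$. If $a'\ge0$, then $p(\rho)/p(1)\le\rho$. If $a'<0$, then $a>|a'|$. For $\rho\le1/\sqrt3$ we then have $p(\rho)\le a\rho$ and $p(1/\sqrt3)\ge2a/(3\sqrt3)$, as required. For $\rho>1/\sqrt3$ there is nothing to prove, because the new ratio is at most one.

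\paragraph{Proof of part (b):}
After any number of stages, the images of $[-1,-\delta]$ and $[\delta,1]$ are nondegenerate intervals. They are disjoint, because their final images are. Apply an affine change of variable so that their convex hull is $[-1,1]$, and call the result a \emph{configuration}. If the intervals have lengths $\ell_1,\ell_2$ and the gap between them has length $g$, set
\[
w=\sqrt{\ell_1\ell_2}\le1,\qquad v=g/w^2.
\]
Affine stages do not change these numbers, so we ignore them. Every other stage is a polynomial of degree $n\in[2,K]$ that maps the two intervals of one configuration onto those of the next. We mark the parameters of the next configuration with a tilde.

\begin{lemma}\label{lem:loss}
There are constants $0<c\le\tau<1$, $\gamma\in(0,1]$ and $C_0\ge1$, depending only on $K$, with the following property. Let $\Phi=g/w^{1+\tau}$. Every stage of degree $n\in[2,K]$ that starts with $v\le\gamma$ satisfies
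\[
\tilde v\le C_0v\qquad\text{and}\qquad\tilde\Phi\le n^{1-c}\,\Phi.
\]
\end{lemma}
\noindent See Appendix~\ref{app:loss} for the proof.

Initially $g=2\delta$ and $w=1-\delta$, so $\Phi\le4\delta$. By enlarging $C_K$, we may assume that $\delta$ is small enough that $v\le\gamma$ at the start. The final configuration has $g>1$, and hence $v>1$. Consider the first configuration with $v>\gamma$. In it, $v\le C_0$ and $\Phi=vw^{1-\tau}\ge\gamma w^{1-c}$. Let $D_1$ be the product of the degrees of the stages that precede it. Lemma~\ref{lem:loss} gives $4\delta D_1^{1-c}\ge\gamma w^{1-c}$, that is,
\[
D_1\ge w\Big(\frac{\gamma}{4\delta}\Big)^{1/(1-c)}.
\]

Let $D_2$ be the degree of the composition of the remaining stages. We claim that $D_2\ge1/(2\sqrt g)$. This is clear if $g>1$. Otherwise the longer interval has length at least $1/2$. On it, the remaining composition is within $1/4$ of one of the values $\pm1$. At distance $g$ from it, the composition differs from that value by at least $7/4$. By (P1), $7\le\exp(D_2\sqrt{8g})$, which proves the claim.

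Since $g=vw^2\le C_0w^2$, we conclude that
\[
\deg P=D_1D_2\ge\frac1{2\sqrt{C_0}}\Big(\frac{\gamma}{4\delta}\Big)^{1/(1-c)}.
\]
This proves part (b). \qed

\subsection{Proof of Theorem~\ref{thm:powers}}

Set $s_0=s=\lceil\frac12\log\kappa\rceil$. Let $b_i$, $s_i$ and $k$ be given by the schedule~\eqref{eq:schedule}.

\paragraph{Proof of part (a):}
Consider Algorithm~1 for the gap $2^{-s}$ and the error $\eps/2$. (For $s=1$, use the gap $1/4$.) Write its stages, including those of Step~3, as $x\mapsto xG_i(x^2)$. Starting from $u_0=y$ and $q_0=1$, compute
\[
u_{i+1}=u_i\,G_i(u_i)^2,\qquad q_{i+1}=q_i\,G_i(u_i).
\]
By induction, the $i$-th iterate of Algorithm~1 on the input $\sqrt y$ equals $\sqrt y\,q_i$, and its square is $u_i$. The final polynomial $q$ therefore satisfies $\sqrt y\,q\in[1-\eps/2,1]$ and $yq^2\in[1-\eps,1]$. Each stage uses one more product than before, and there are $O(L+\log\log(1/\eps))$ stages.

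\paragraph{Proof of part (b):}
We reduce the argument by multipliers whose logarithms we already know. This requires an approximation to the exponential.

\begin{lemma}\label{lem:exp}
For $R\ge2$ and $\eta\in(0,1/4]$, there is a polynomial $E$ of cost $O(\log R+\sqrt{\log(1/\eta)})$ such that $|e^{-z}E(z)-1|\le\eta$ for all $|z|\le R$.
\end{lemma}
\noindent See Appendix~\ref{app:exp} for the proof.

Take $R=2s$ and $\eta=\eps/(4k+4)$. Starting from $u_0=y$, compute for $i<k$
\[
z_i=b_i\ln4\cdot B_{b_i}(u_i),\qquad u_{i+1}=\tfrac12u_iE(z_i).
\]
We claim that $u_i\in[4^{-s_i},1]$ for all $i\le k$. Assume this for some $i<k$, and write $b=b_i$, $u=u_i$ and $z=z_i$. Note that $0\le z\le R$.

If $u\le4^{-b}$, then $ue^z\le1$. Otherwise $e^z\le4^{b4^{-b}}\le\sqrt2$. Hence $u_{i+1}\le\frac58\sqrt2<1$.

For the lower bound, we have $u_{i+1}\ge\frac38ue^z$. If $u\ge4^{-b}/(24b^3)$, this is at least $4^{-b}/(64b^3)$. Otherwise Lemma~\ref{lem:peak} gives $B_b(u)\ge1-1/(2b)$, so $e^z\ge4^b/2$ and $u_{i+1}\ge\frac3{16}4^{-b}$. In both cases $u_{i+1}\ge4^{-b}/(64b^3)\ge4^{-s_{i+1}}$, which proves the claim.

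Now $|\ln E(z_i)-z_i|\le2\eta$, and so
\[
\Big|\ln y-\ln u_k+\sum_{i<k}(z_i-\ln2)\Big|\le2k\eta\le\eps/2.
\]
The sum is a linear combination of polynomials already computed. Since $u_k\in[4^{-128},1]$, the first $O(\log(1/\eps))$ terms of the Taylor series about $1$ approximate $\ln u_k$ to within $\eps/2$. They have cost $O(\sqrt{\log(1/\eps)})$. Stage $i$ costs $b_i+O(L+\sqrt{\log(1/\eps)})$, so the bound~\eqref{eq:sum} gives the stated cost for the logarithm.

For $y^\alpha$, compute $\ln y$ to within $\eps/(4+4|\alpha|)$ and multiply by $\alpha$. Then apply Lemma~\ref{lem:exp} with $R=|\alpha|(\ln\kappa+1)+2$ and $\eta=\eps/4$.

\paragraph{Proof of part (c):}
Extend $u\mapsto f(e^u)$ to a $1$-Lipschitz function on $[-\ln\kappa-1,1]$. By Jackson's theorem, it is within $\eps/2$ of a polynomial of degree $O((\log\kappa)/\eps)$, whose cost is $O(\sqrt{(\log\kappa)/\eps})$. Compose this polynomial with an approximation to $\ln y$ of error $\eps/2$. The term $L\sqrt{\log(1/\eps)}$ from part (b) is $O(L^2+\eps^{-1/2})$.

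\paragraph{Proof of part (d):}
Write $\lambda=1/\kappa$. We may assume that $\kappa$ exceeds any fixed constant. A polynomial within $1/4$ of $\ln y$ is bounded by $\ln\kappa+1$ on $[\lambda,1]$, and it increases by at least $1/2$ between $\lambda$ and $e\lambda$. By (P2), its degree is $\Omega(\sqrt{\kappa/\ln\kappa})$.

Next let $\alpha<0$, and suppose only that $y^\alpha/3\le p(y)\le3y^\alpha$ on $[\lambda,1]$. Then $p\le3\lambda^\alpha$ on this interval. Choose $H$ with $H^\alpha=1/18$. Then $p(\lambda)-p(H\lambda)\ge\lambda^\alpha/6$, and (P2) gives $\deg p=\Omega(\sqrt\kappa)$.

Finally, let $0<\alpha<1$, and let $p$ have relative error at most $1/4$. On $[4^{1/\alpha}\lambda,1]$, the polynomial $(p(y)-p(\lambda))/(y-\lambda)$ lies between $\frac7{16}y^{\alpha-1}$ and $\frac53y^{\alpha-1}$. The previous case applies to it. \qed

\subsection{Proof of Theorem~\ref{thm:many}}

Put $\ell=\log(rs)$. If $\ell>s$, it suffices to apply Theorem~\ref{thm:sign} to each $(x-c_i)/2$ separately. So assume that $\ell\le s$. The plan is to compute one chain of iterates and to extract from it a peak at every threshold and every scale.

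\paragraph{The shared chain:}
For a shift $t\in[0,1]$ to be chosen, let $y=\frac12+\frac18(x+t)$. Compute the iterates $y_0,\dots,y_{s+1}$ of~\eqref{eq:chain}, at cost $s+1$. Since $y\in[\frac38,\frac34]$, we can write $y=\sin^2\theta_x$ with $\theta_x\in(0,\pi/2)$ and $\frac12\le dy/d\theta\le1$. For $x,c\in[-1,1]$, the difference $u=\theta_x-\theta_c$ therefore satisfies
\begin{equation}\label{eq:angle}
|x-c|/8\le|u|\le|x-c|/4.
\end{equation}
We also have the identity
\begin{equation}\label{eq:diff}
y_j(x)-y_j(c)=\sin(2^{j+1}\theta_c+2^ju)\,\sin(2^ju).
\end{equation}

Let $\gamma=1/(14r(s+1))$. For each $j\ge0$, the angles $\theta\in[0,\pi/2]$ with $|\sin(2^{j+1}\theta)|<\gamma$ have measure at most $\pi\gamma/2$. For fixed $c$ we have $0<dt/d\theta_c\le8$, so the shifts for which $\theta_c$ is such an angle have measure at most $4\pi\gamma$. By a union bound, we can fix $t$ so that
\begin{equation}\label{eq:generic}
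|\sin(2^{j+1}\theta_{c_i})|\ge\gamma\qquad\text{for all $i\le r$ and $0\le j\le s$.}
\end{equation}

\paragraph{Peaks at a threshold:}
Fix $c=c_i$. For $0\le l\le s$, define
\[
D_l(x)=\frac1{l+1}\sum_{j=0}^l\big(y_j(x)-y_j(c)\big)^2\in[0,1].
\]
Since $y_j^2=y_j-y_{j+1}/4$, this is a linear combination of the shared chain, and it costs nothing. By~\eqref{eq:angle} and~\eqref{eq:diff}, we have $D_l(x)\le4^l(x-c)^2$.

We claim that if $|x-c|\ge2^{-l}$, then $|y_j(x)-y_j(c)|\ge\gamma^2/16$ for some $j\le l$. If $|u|\ge\gamma/4$, then $j=0$ works, because $|y_0(x)-y_0(c)|=|x-c|/8\ge\gamma/8$. Otherwise, $2^l|u|\ge1/8$ implies that some $j\le l$ has $2^j|u|\in[\gamma/4,\gamma/2)$. By~\eqref{eq:generic}, the two factors in~\eqref{eq:diff} are then at least $\gamma/2$ and $\gamma/8$ in absolute value. This proves the claim, so $D_l(x)\ge\gamma^4/(256(s+1))$ for such $x$.

Let $N$ be the least power of two that is at least $256s(s+1)/\gamma^4$. The polynomial $G_l=(1-D_l)^N$ costs $\log N=O(\ell)$ further products. It takes values in $[0,1]$ and satisfies
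\[
G_l(x)\le2^{-s}\ \text{ if }|x-c|\ge2^{-l},\qquad
G_l(x)\ge\tfrac12\ \text{ if }2^l\sqrt{2N}\,|x-c|\le1.
\]
In particular, $2^l|x-c|\,G_l(x)\le2$ on $[-1,1]$.

\paragraph{Combining the scales:}
Let $b=\lceil\sqrt{s\ell}\rceil$, let $\Lambda$ be the set of multiples of $b$ in $[0,s]$, and define
\[
W(x)=\frac{x-c}{2(|\Lambda|+1)}\Big(1+\sum_{l\in\Lambda}2^lG_l(x)\Big).
\]
Then $|W|\le1$ on $[-1,1]$, and $W$ has the sign of $x-c$. Suppose that $|x-c|\ge2^{-s}$.

If $\sqrt{2N}|x-c|>1$, the first term in the parentheses gives $|W(x)|\ge2^{-O(\ell)}$. Otherwise, take the largest $l\in\Lambda$ with $2^l\sqrt{2N}|x-c|\le1$, so that $G_l(x)\ge1/2$. If $l+b\in\Lambda$, then $2^l|x-c|>2^{-b}/\sqrt{2N}$ by maximality. If not, then $l>s-b$ and $2^l|x-c|\ge2^{-b}$. In every case $|W(x)|\ge2^{-b-O(\ell)}$.

We obtain $p_i$ by applying Theorem~\ref{thm:sign} to $W$. Apart from the shared chain, the cost is
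\[
O\big(|\Lambda|\,\ell+b+\log\log(1/\eps)\big)=O\big(\sqrt{s\ell}+\log\log(1/\eps)\big)
\]
for each threshold. \qed

\section{Discussion}

We have shown that the degree bound determines, to leading order in the gap or the condition number, how many products are needed for the sign function, the polar factor, the inverse, fractional powers and the logarithm. For the sign function, iterations of bounded degree lose a constant factor. The saving comes from summing a long chain of iterates, so that a single product can draw on all of the scales computed so far. Three questions remain.

\paragraph{High accuracy:}
The coefficient of $\log\log(1/\eps)$ is one in our lower bound and two in our upper bound. Iterations of higher order can reduce the latter, but we do not know whether it can approach one. Lemma~\ref{lem:peak} does not appear to help, since high accuracy calls for a polynomial that is very flat at both $-1$ and $1$.

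\paragraph{The second-order term:}
Algorithm~1 has $O(\log\log(1/\delta))$ stages in Step~2, and each loses $O(\log\log(1/\delta))$ products to amplification. We do not know whether $M(\delta,1/4)-\log(1/\delta)$ is bounded.

\paragraph{Practical gaps:}
Our results are asymptotic and concern exact arithmetic. We have not tuned the constants, and as stated Algorithm~1 is slower than the existing iterations at gaps that arise in double precision. It would be useful to find the crossover point of an optimized version.

\appendix

\section{Proof of Lemma~\ref{lem:peak}}\label{app:peak}

The iterates $y_1,\dots,y_b$ cost $b$ products. Since $N_b<12b^2$, the power in~\eqref{eq:peak} takes at most $2\log b+4$ squarings. All iterates lie in $[0,1]$, and hence so do $F_b$ and $B_b$.

From $y_{j+1}\le4y_j$ we obtain $F_b(y)\le4^by$. Bernoulli's inequality then gives
\[
B_b(y)\ge1-N_bF_b(y)\ge1-12b^2\,4^by.
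\]

Now let $y=\sin^2\theta\ge4^{-b}$, with $\theta\in[0,\pi/2]$. Then $2^b\theta\ge2^b\sin\theta\ge1$. The least $j\ge0$ with $2^j\theta\ge\pi/4$ therefore satisfies $j\le b$ and $2^j\theta\le\pi/2$. For this $j$ we have $y_j\ge1/2$. It follows that $F_b(y)\ge1/(2b+2)\ge1/(4b)$, and
\[
B_b(y)\le\exp\big(-N_b/(4b)\big)\le e^{-3b/2}\le4^{-b}.
\]

\section{Proof of Lemma~\ref{lem:loss}}\label{app:loss}

For a stage $p$ of degree $n\in[2,K]$, define
\[
\sigma=\frac{\tilde g}{g},\qquad U=\sigma\,\frac{w}{\tilde w},\qquad V=\sigma\,\frac{w^2}{\tilde w^2}.
\]
Then $\tilde v/v=V$ and $\tilde\Phi/\Phi=U^{1-\tau}V^\tau$. We first prove the following claim.
\begin{quote}
Every sequence of stages of degree $n$ with $v\to0$ has a subsequence along which $(U,V)$ converges to a finite limit $(U_*,V_*)$. This limit satisfies either $U_*<n$ or $(U_*,V_*)=(n,1)$.
\end{quote}

Since $g\le v$ and $g/\ell_i\le2v$, the gap tends to zero, even relative to the shorter interval. Each $p$ is bounded by one on an interval of length at least $1/2$. Passing to a subsequence, we may assume that $p$ converges coefficientwise to a polynomial $q$, and that the gap converges to a point $x_0$. Each $p$ attains the values $\pm1$ on its configuration. Hence $q([-1,1])=[-1,1]$, and $q$ is not constant.

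The endpoints of the gap are mapped into different intervals of the next configuration. So $\sigma$ is at most the maximum of $|p'|$ on the gap. In particular $\tilde g\to0$, and we may assume that $\sigma\to\sigma_*\le|q'(x_0)|$. There are two cases.

\paragraph{Interior case:}
Suppose that $|x_0|<1$. The image intervals converge to $q([-1,x_0])$ and $q([x_0,1])$. These are nondegenerate, cover $[-1,1]$, have disjoint interiors, and both contain $z_0=q(x_0)$. Thus $|z_0|<1$, and $q-z_0$ changes sign only at $x_0$. We have $w^2\to1-x_0^2$ and $\tilde w^2\to1-z_0^2$. So $U$ and $V$ converge, and (P3) gives
\[
U_*\le|q'(x_0)|\sqrt{\frac{1-x_0^2}{1-z_0^2}}\le n.
\]
Equality would force $q=\pm T_n$. But then $q-z_0$ would change sign $n\ge2$ times in $(-1,1)$. Hence $U_*<n$.

\paragraph{Boundary case:}
Suppose that $x_0=\pm1$. The length $\ell_1$ of the shorter interval tends to zero, as does the length of its image. Let $\rho$ be the ratio of the second length to the first. The longer interval and its image have lengths tending to two. Therefore
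\[
U=(1+o(1))\frac{\sigma}{\sqrt\rho},\qquad V=(1+o(1))\frac\sigma\rho,\qquad\rho\to|q'(x_0)|\le n^2,
\]
where the last inequality is (P2).

Again by (P2), $|p'|\le n^2\rho$ on the shorter interval. Since $g=o(\ell_1)$, applying (P1) to $p'$ gives $\sigma\le(1+o(1))n^2\rho$. Thus $V$ is bounded, and we may assume that it converges. If $q'(x_0)=0$, then $U^2=\sigma V\to0$. Otherwise $U_*=\sigma_*/\sqrt{|q'(x_0)|}\le n$. Equality requires $\sigma_*=|q'(x_0)|=n^2$, and then $V_*=1$. This proves the claim.

\paragraph{Choice of constants:}
There are finitely many possible degrees. Arguing by contradiction from the claim, we find $C_0\ge1$ and $c_1\in(0,1)$ such that every stage with sufficiently small $v$ satisfies
\[
V\le C_0,\qquad\text{and either}\quad U\le(1-c_1)n\quad\text{or}\quad V\le3/2.
\]
Likewise, for any $c_2>0$, every stage with sufficiently small $v$ has $U\le(1+c_2)n$.

Choose $\tau\in(0,1)$ so that $(1-c_1)^{1-\tau}C_0^\tau<1$. Next choose $c_2$ so that $(1+c_2)(3/4)^\tau<1$, and then choose $\gamma\le1$ so that the bounds above hold for $v\le\gamma$. Since $n\ge2$, the quantity
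\[
\frac{\tilde\Phi}{n\Phi}=\Big(\frac Un\Big)^{1-\tau}\Big(\frac Vn\Big)^\tau
\]
is then at most a constant $\beta<1$ in both alternatives. Any $c\in(0,\tau]$ with $K^{-c}\ge\beta$ completes the proof.

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

This is the usual method of scaling and squaring~\cite{Higham}. Let $k=\lceil\sqrt{\log(R/\eta)}\rceil+3$ and $l=\lceil\log R\rceil+k$. For $|z|\le R$, the number $z/2^l$ has absolute value at most $2^{-k}$. At this point the Taylor polynomial of degree $k$ for the exponential has relative error at most $2^{-k(k+1)}$. Let $E(z)$ be the result of squaring its value $l$ times.

Since $2^l\,2^{-k(k+1)}\le2R\,2^{-k^2}\le\eta/2$, the relative error of $E$ is at most $e^{\eta/2}-1\le\eta$. With Horner's rule, the cost is at most $k+l=O(\log R+\sqrt{\log(1/\eta)})$.

\end{document}
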